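\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{fact}{Fact}
\newcommand{\tr}{\mathtt{tr}}
\newcommand{\E}{\mathbb{E}}

\title{Capacity-Energy Regions of MIMO Broadcasting with Passive Co-Located Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In simultaneous wireless information and power transfer (SWIPT), a receiver that both decodes and harvests must divide its signal between two circuits. Zhang and Ho found the optimal multiple-input multiple-output (MIMO) transmit covariance for one decoder and one \emph{separated} harvester, and gave inner and outer bounds for the \emph{co-located} case. This paper determines the exact tradeoff for any number of separated or co-located receivers, each using an arbitrary passive linear network, under both antenna and processing noise. For multicasting, the region is described by one convex program, and static networks are optimal even when adaptation and feedback are allowed. For a single decoder, we obtain the optimal precoder and network in semi-closed form, which contains the theorem of Zhang and Ho as a special case. For unicasting, we determine the whole region when the networks follow a schedule, and the sum-rate tradeoff when they adapt to past observations. We also show that the optimal unicast sum-rate is NP-hard to compute, and that adaptation can strictly enlarge the unicast region.
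\end{abstract}

\section{Introduction}

A radio signal delivers energy along with the data that it carries. The tradeoff between the two was formulated by Varshney \cite{Var} and studied for frequency-selective channels by Grover and Sahai \cite{GS}. Zhang and Ho \cite{ZH} considered a MIMO transmitter serving one information decoding (ID) receiver and one energy harvesting (EH) receiver. Their main result, \cite[Theorem 3.1]{ZH}, gives the optimal transmit covariance for separated receivers. For co-located receivers it yields only an outer bound, since the same power cannot be delivered to both circuits. They therefore proposed time switching (TS) and power splitting (PS), and left three questions open: whether the gap to the outer bound can be closed, how TS compares with non-uniform PS, and what the region is with more receivers.

Later work has largely settled the case in which no signal has to be divided. Luo \emph{et al.} \cite{Luo} found the capacity region for many separated single-antenna receivers. Banawan and Ulukus \cite{BU} solved the two-user MIMO broadcast channel (BC) with minimum received power constraints.

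For co-located receivers, the available results restrict the antenna configuration or the splitter. Static PS is the best dynamic PS scheme for a single-antenna link with constant transmit power and no circuit consumption \cite{Zhou}, and uniform PS is optimal with one transmit antenna \cite{Liu}. MIMO links have been optimized under uniform PS \cite{MA} and under per-antenna TS \cite{Kang}. The architectures closest to ours are those of \cite{Tim,AVB}, where a unitary combiner is followed by switches that assign each stream wholly to ID or to EH. Multiuser PS has been studied with single-antenna receivers and linear beamforming \cite{Shi,KW}, and for the scalar fading BC with fixed ratios \cite{Dee}. To our knowledge, no earlier converse covers all passive linear MIMO receivers.

This paper allows every such receiver. Its main results are as follows:
\begin{itemize}
\item For multicasting, we give the exact rate-energy (R-E) region as a convex program (Theorem \ref{th:multi}). The converse allows each receiver to retune its network after every symbol.
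\item For one decoder and any number of harvesters, we solve this program up to its dual variables (Theorem \ref{th:form}). This extends \cite[Theorem 3.1]{ZH} to a decoder that also harvests. We show that the gap to the outer bound cannot be closed, and that without antenna noise no PS scheme outperforms TS with flexible power.
\item For unicasting, we give the exact region for scheduled networks and the exact sum-rate tradeoff for adaptive ones (Theorem \ref{th:uni}). The two stronger statements suggested by the multicast case fail: the region is NP-hard to compute, and adaptation can enlarge it (Propositions \ref{pr:hard} and \ref{pr:adapt}).
\end{itemize}

Section II gives the model and a convex reformulation. Sections III and IV treat multicasting and unicasting, respectively, and Section V lists what remains open.

{\it Notation}: We write $|S|$, $\tr(S)$, $S^H$ and $S^\dagger$ for the determinant, trace, conjugate transpose and pseudo-inverse of a matrix, and $\preceq$ for the positive semi-definite order. The circularly symmetric Gaussian distribution with covariance $S$ is $\mathcal{CN}(0,S)$, and $(x)^+=\max(x,0)$. Rates are in nats.

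\section{System Model and Problem Formulation}

The transmitter has $M$ antennas and sends $x(1),\ldots,x(L)$. Receiver $k\in\{1,\ldots,K\}$ has $N_k$ antennas and channel $H_k\in\mathbb{C}^{N_k\times M}$. All channels are fixed and known. As in \cite[Section IV-C]{ZH}, white Gaussian antenna noise $z_A$ of power $a\geq0$ enters before the splitter, and independent white Gaussian processing noise $z_P$ of power $b>0$ enters after it, with $a+b=1$. The splitter adds no noise, the conversion efficiency is one, and noise power is not harvested.

A passive linear network with transfer matrix $W$ delivers $W(H_kx+z_A)+z_P$ to the decoder. Passivity means that the \emph{splitting matrix} $T=W^HW$ satisfies $0\preceq T\preceq I$, and that at most $x^HH_k^H(I-T)H_kx$ is left for harvesting. Equality is attained by a unitary combiner that diagonalizes $T$, followed by ordinary splitters. (Reconfigurable lossless networks are discussed in \cite{NC}.) By the polar decomposition and the whiteness of $z_P$, we may take $W=T^{1/2}$. After noise whitening, the decoder observes
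\begin{equation}\label{eq:model}
y_k(n)=\Phi(T_k(n))^{1/2}H_kx(n)+z_k(n),\qquad \Phi(T)=T(aT+bI)^{-1},
\end{equation}
with independent $z_k(n)\sim\mathcal{CN}(0,I)$. The average harvested power is
\begin{equation}\label{eq:harv}
\frac1L\sum_{n=1}^L\E\left[x(n)^HH_k^H(I-T_k(n))H_kx(n)\right].
\end{equation}
Separated ID and EH receivers have $T_k=I$ and $T_k=0$. The PS scheme of \cite{ZH} has diagonal $T_k$, and TS alternates between $0$ and $I$.

We call the splitters \emph{static} if $T_k(n)$ is constant, \emph{scheduled} if it depends only on $n$, and \emph{adaptive} if it is a function of $y_k(1),\ldots,y_k(n-1)$. A tuple of rates and powers $Q_1,\ldots,Q_K$ is \emph{achievable} if there are codes of these rates for which, as $L\to\infty$, the error probability vanishes, the average transmit power is at most $P+o(1)$, and (\ref{eq:harv}) is at least $Q_k-o(1)$ for each $k$. Messages are independent and uniform.

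Suppose first that only receiver 1 decodes, and write $H=H_1$. The best static design with Gaussian input covariance $S$ solves
\begin{align*}
\mbox{(P1)}\quad\max_{S\succeq0,\ 0\preceq T\preceq I}\quad&\ln|I+\Phi(T)HSH^H|\\
\mathtt{s.t.}\quad&\tr((I-T)HSH^H)\geq Q_1,\\
&\tr(H_kSH_k^H)\geq Q_k\ \ (k\geq2),\qquad\tr(S)\leq P.
\end{align*}
For $K=2$ and $Q_1=0$, this is the problem solved in \cite[Theorem 3.1]{ZH}. In general it is not convex in $(S,T)$.

To remove this difficulty, let $\mathcal K$ be the closed convex cone of Hermitian triples $(X,U,Z)$ that satisfy
\begin{equation}\label{eq:cone}
Z\succeq0,\qquad U\preceq X,\qquad
\begin{bmatrix}X-aZ&-\sqrt{ab}\,Z\\-\sqrt{ab}\,Z&U-bZ\end{bmatrix}\succeq0.
\end{equation}
Here $X$ is the received signal covariance, $\tr(U)$ is the signal power spent on decoding, and $Z$ is a matrix signal-to-noise ratio. Note that $bZ\preceq U$ on $\mathcal K$. For $a>0$, the block inequality is the extremal characterization of the parallel sum of $X/a$ and $U/b$ \cite{AD,AT}.

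\begin{lemma}\label{lem:cone}
(i) If $X\succeq0$ and $0\preceq T\preceq I$, then $(X,X^{1/2}TX^{1/2},X^{1/2}\Phi(T)X^{1/2})\in\mathcal K$.

(ii) If $(X,U,Z)\in\mathcal K$, then $T=(X^\dagger)^{1/2}U(X^\dagger)^{1/2}$ satisfies $0\preceq T\preceq I$, $U=X^{1/2}TX^{1/2}$ and $Z\preceq X^{1/2}\Phi(T)X^{1/2}$.
\end{lemma}
\begin{IEEEproof}See Appendix \ref{ap:cone}.\end{IEEEproof}

Consequently, (P1) is equivalent to the convex problem
\begin{align*}
\mbox{(P2)}\quad\max_{S\succeq0,\ (HSH^H,U,Z)\in\mathcal K}\quad&\ln|I+Z|\\
\mathtt{s.t.}\quad&\tr(HSH^H-U)\geq Q_1,\\
&\tr(H_kSH_k^H)\geq Q_k\ \ (k\geq2),\qquad\tr(S)\leq P.
\end{align*}

\section{Multicasting}

In this section, one message of rate $R$ is sent to a nonempty set $\mathcal I$ of receivers, and all receivers may harvest. We first find the R-E region, then solve the single-decoder case, and finally compare with the bounds of \cite{ZH}.

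\subsection{Rate-Energy Region}

\begin{theorem}\label{th:multi}
With adaptive splitters, a nonnegative tuple $(R,Q_1,\ldots,Q_K)$ is achievable if and only if there are $S\succeq0$ with $\tr(S)\leq P$ and matrices $U_k,Z_k$ with $(H_kSH_k^H,U_k,Z_k)\in\mathcal K$ such that
\begin{equation}\label{eq:multi}
R\leq\ln|I+Z_k|\ \ (k\in\mathcal I),\qquad Q_k\leq\tr(H_kSH_k^H-U_k)\ \ (1\leq k\leq K).
\end{equation}
Every such tuple is achieved by one Gaussian codebook and static splitters. The region is unchanged if the transmitter causally observes all decoder outputs.
\end{theorem}
\begin{IEEEproof}See Appendix \ref{ap:multi}.\end{IEEEproof}

In particular, the value of (P1) is the capacity under the given energy demands.

\subsection{Optimal Precoder and Splitter}

Let $\lambda_k\geq0$ and $\mu\geq0$ be the dual variables for the energy and transmit power constraints of (P2). A constraint with $Q_k=0$ is deleted, and we set $\lambda_k=0$. Define
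\begin{equation}\label{eq:A}
A=\mu I-\sum_{k=1}^K\lambda_kH_k^HH_k.
\end{equation}

\begin{theorem}\label{th:form}
Suppose that $a>0$, $H\neq0$, and the energy and power constraints of (P1) can be met strictly. At any optimal dual solution, $A\succeq0$ and $\ker A\subseteq\ker H$. Take a singular value decomposition $H(A^\dagger)^{1/2}=\sum_{i=1}^r\tilde h_i^{1/2}\tilde u_i\tilde v_i^H$ with $\tilde h_i>0$, and put
\begin{equation}\label{eq:form}
t_i=\min\left(1,\sqrt{\frac{b}{a\lambda_1\tilde h_i}}\right),\qquad
\tilde p_i=\left(\frac1{1+\lambda_1t_i\tilde h_i}-\frac{at_i+b}{t_i\tilde h_i}\right)^+,
\end{equation}
with $t_i=1$ if $\lambda_1=0$. Then every optimal covariance $S^*$ satisfies
\begin{equation}\label{eq:S}
A^{1/2}S^*A^{1/2}=\sum_{i=1}^r\tilde p_i\tilde v_i\tilde v_i^H.
\end{equation}
The splitter $T^*=\sum_it_i\tilde u_i\tilde u_i^H$ is optimal, and the capacity is
$\sum_i\ln\big(1+t_i\tilde h_i\tilde p_i/(at_i+b)\big)$.
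Every optimal splitter has the same compression as $T^*$ to the span of the $\tilde u_i$ with $\tilde p_i>0$.
\end{theorem}
\begin{IEEEproof}See Appendix \ref{ap:form}.\end{IEEEproof}

If $K=1$ or $H$ has full column rank, then $A\succ0$ and (\ref{eq:S}) determines $S^*$. Otherwise $S^*$ may also carry power in $\ker A$, which the decoder does not see; the same phenomenon occurs in \cite{Luo}. For $K=2$ and $Q_1=0$, we have $t_i=1$ and $\tilde p_i=(1-1/\tilde h_i)^+$, which is \cite[Theorem 3.1]{ZH}.

For a single co-located receiver, let $h_1\geq\cdots\geq h_r>0$ be the nonzero eigenvalues of $H^HH$. Then $\tilde h_i=h_i/(\mu-\lambda_1h_i)$, and the splitting ratio and transmit power of the $i$th eigenmode are
\[
t_i=\min\left(1,\sqrt{\frac{b(\mu-\lambda_1h_i)}{a\lambda_1h_i}}\right),\qquad
p_i=\left(\frac1{\mu-\lambda_1(1-t_i)h_i}-\frac{at_i+b}{t_ih_i}\right)^+.
\]
Thus, stronger modes give a larger share of their power to the harvester. Uniform PS is strictly suboptimal whenever two active modes have different $t_i$.

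\subsection{Performance Comparison}

Let $K=1$ and $H\neq0$. The outer bound $\mathcal C_{\rm R-E}(P)$ of \cite{ZH} consists of the pairs with $R\leq\ln|I+HSH^H|$ and $Q\leq\tr(HSH^H)$ for some $S\succeq0$ with $\tr(S)\leq P$.

\begin{corollary}\label{co:gap}
(i) If $(R,Q)$ is achievable, then $\big(R,\,Q+br(e^{R/r}-1)\big)\in\mathcal C_{\rm R-E}(P)$.

(ii) If $a=0$, the achievable region is
\begin{equation}\label{eq:TS}
\left\{(R,Q):\ R\leq\ln|I+HS_1H^H|,\ \ S_1\succeq0,\ \ \tr(S_1)\leq P-Q/h_1\right\}.
\end{equation}
\end{corollary}
\begin{IEEEproof}See Appendix \ref{ap:gap}.\end{IEEEproof}

By (i), every passive linear receiver misses the outer bound by at least $bR$ in harvested power. The set (\ref{eq:TS}) is the region of TS with flexible power \cite[Proposition 4.1]{ZH}. Hence it contains the region of arbitrary per-antenna PS, which answers the question raised after \cite[Proposition 4.3]{ZH}. TS approaches the boundary of (\ref{eq:TS}) through bursts of unbounded power, whereas a static network attains it with a constant transmit covariance.

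\section{Unicasting}

Now receiver $k$ requests its own message of rate $R_k$, and there is no feedback. We use the following known result on dirty paper coding (DPC).

\begin{fact}[\cite{WSS,VJG}]\label{fa:bc}
Consider the BC $y_k=F_kx+z_k$ with unit noise and average power $p$, and let $w_1\geq\cdots\geq w_K\geq w_{K+1}=0$. The maximum of $\sum_kw_kR_k$ over its capacity region equals the maximum of
\[
f_w(F,B)=\sum_{k=1}^K(w_k-w_{k+1})\ln\Big|I+\sum_{j\leq k}F_j^HB_jF_j\Big|
\]
over $B_k\succeq0$ with $\sum_k\tr(B_k)\leq p$. It is attained by Gaussian DPC with a total covariance of trace at most $p$.
\end{fact}

\subsection{Capacity Region}

Call $(w,\lambda,\mu)$ \emph{admissible} if its entries are nonnegative and $A\succ0$ in (\ref{eq:A}). Label the receivers so that the weights $w_k$ are non-increasing. For $T=(T_1,\ldots,T_K)$, define
\begin{align}
A(T)&=A+\sum_k\lambda_kH_k^HT_kH_k,\qquad F_k(T)=\Phi(T_k)^{1/2}H_kA(T)^{-1/2},\nonumber\\
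\psi(T)&=\max_{B_k\succeq0}\Big[f_w(F(T),B)-\sum_k\tr(B_k)\Big].\label{eq:psi}
\end{align}

\begin{theorem}\label{th:uni}
(i) With scheduled splitters, a nonnegative tuple $(R_1,\ldots,R_K,Q_1,\ldots,Q_K)$ is achievable if and only if
\begin{equation}\label{eq:uni}
\sum_kw_kR_k+\sum_k\lambda_kQ_k-\mu P\leq\max_{0\preceq T_k\preceq I}\psi(T)
\end{equation}
for all admissible $(w,\lambda,\mu)$. Each such tuple is approached by time-sharing DPC schemes with static splitters.

(ii) If $w\in\{0,1\}^K$, then (\ref{eq:uni}) also holds for adaptive splitters. For any set $\mathcal I$, the achievable tuples $(\sum_{k\in\mathcal I}R_k,Q_1,\ldots,Q_K)$ are therefore the same for adaptive and scheduled splitters.
\end{theorem}
\begin{IEEEproof}See Appendix \ref{ap:uni}.\end{IEEEproof}

The proof uses only that each $T_k$ ranges over a compact set containing $0$. The theorem thus also gives the exact limits of per-antenna PS and antenna switching, with the maximum in (\ref{eq:uni}) restricted accordingly. Part (i) extends the separated-receiver result of \cite{Luo}, from which we take the idea of absorbing the energy constraints into a weighted power constraint.

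\subsection{Two Obstacles to a Stronger Result}

In view of Theorem \ref{th:multi}, one might expect the unicast region to be efficiently computable and unaffected by adaptation. The next two propositions address these expectations in turn.

\begin{proposition}\label{pr:hard}
Let $a=0$ and $N_k=1$ for all $k$. Consider the largest sum-rate of a given set of receivers, subject to a lower bound on $\sum_kQ_k$. There is an absolute constant $\delta>0$ such that computing this value with error less than $\delta/2$ is NP-hard, for scheduled and for adaptive splitters.
\end{proposition}
\begin{IEEEproof}See Appendix \ref{ap:hard}.\end{IEEEproof}

\begin{proposition}\label{pr:adapt}
Let $K=2$, $M=N_1=N_2=1$, $H_1=2$, $H_2=1$ and $a=0$. For some $P$, adaptive splitters achieve a tuple that no scheduled scheme achieves.
\end{proposition}
\begin{IEEEproof}See Appendix \ref{ap:adapt}.\end{IEEEproof}

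The gain arises because the strong receiver can decode the weak receiver's codeword before that codeword ends. It then knows which future symbols are large, and harvests them in full. Hence the condition on $w$ in Theorem \ref{th:uni}(ii) cannot be removed.

\section{Concluding Remarks}

This paper determined the R-E regions of MIMO broadcasting with passive linear receivers, for adaptive multicasting and for scheduled unicasting. The following questions are not resolved here:
\begin{itemize}
\item For unicasting with adaptive splitters, we know the sum-rate tradeoff but not the whole region. Proposition \ref{pr:adapt} shows that the region can exceed that of scheduled DPC.
\item Our converses assume a linear network whose setting is fixed before each symbol arrives, and a harvester with constant efficiency that reveals nothing to the decoder. Nonlinear circuits, such as the integrated receiver of \cite{Zhou}, require other arguments.
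\end{itemize}

\appendices

\section{Proof of Lemma \ref{lem:cone}}\label{ap:cone}

The block inequality in (\ref{eq:cone}) states that, for all vectors $p$ and $q$,
\begin{equation}\label{eq:quad}
(\sqrt a\,p+\sqrt b\,q)^HZ(\sqrt a\,p+\sqrt b\,q)\leq p^HXp+q^HUq.
\end{equation}
For $t\geq0$ and $\alpha,\beta\in\mathbb C$, the Cauchy--Schwarz inequality gives
\[
\frac t{at+b}\,|\sqrt a\,\alpha+\sqrt b\,\beta|^2\leq|\alpha|^2+t|\beta|^2.
\]
Apply this to the coordinates of $X^{1/2}p$ and $X^{1/2}q$ in an eigenbasis of $T$, and sum. This gives (\ref{eq:quad}) for the triple in (i), and the other two conditions are immediate.

For (ii), we have $0\preceq U\preceq X$. Hence $0\preceq T\preceq I$ and $U=X^{1/2}TX^{1/2}$, and the range of $\Phi(T)$ lies in that of $X$. Given $v$, put
\[
y=X^{1/2}v,\qquad p=\sqrt a\,(X^\dagger)^{1/2}\Phi(T)y,\qquad q=(v-\sqrt a\,p)/\sqrt b.
\]
Then $X^{1/2}p=\sqrt a\,\Phi(T)y$ and $X^{1/2}q=\sqrt b\,(aT+bI)^{-1}y$. By (\ref{eq:quad}),
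\[
v^HZv\leq y^H(aT^2+bT)(aT+bI)^{-2}y=v^HX^{1/2}\Phi(T)X^{1/2}v,
\]
which proves (ii).

\section{Proof of Theorem \ref{th:multi}}\label{ap:multi}

For achievability, let $X_k=H_kSH_k^H$ and choose $T_k$ by Lemma \ref{lem:cone}(ii). Draw a codebook with independent $\mathcal{CN}(0,S)$ symbols. Receiver $k$ decodes reliably at all rates below
$\ln|I+X_k^{1/2}\Phi(T_k)X_k^{1/2}|\geq\ln|I+Z_k|$.
The empirical covariance of the codebook tends to $S$ in probability, so the harvested power tends to $\tr((I-T_k)X_k)=\tr(X_k-U_k)$. Hence deterministic codebooks with all the required properties exist.

For the converse, take any code with message $m$, possibly with feedback, and let $S=L^{-1}\sum_n\E[x(n)x(n)^H]$. Fix $k$, let $y_k^{n}$ denote its first $n$ outputs, and define the random matrices
\begin{align*}
X(n)&=H_k\,\E[x(n)x(n)^H\mid y_k^{n-1}]\,H_k^H,\\
U(n)&=X(n)^{1/2}T_k(n)X(n)^{1/2},\qquad Z(n)=X(n)^{1/2}\Phi(T_k(n))X(n)^{1/2}.
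\end{align*}
Let $X_k,U_k,Z_k$ be their expectations averaged over $n$. Then $X_k=H_kSH_k^H$, with the same $S$ for every receiver. By Lemma \ref{lem:cone}(i) and the convexity of $\mathcal K$, we have $(X_k,U_k,Z_k)\in\mathcal K$. Since $T_k(n)$ is determined by $y_k^{n-1}$, the harvested power (\ref{eq:harv}) equals $\tr(X_k-U_k)$.

The noise $z_k(n)$ is independent of $(m,x(n),y_k^{n-1})$. The Gaussian maximum-entropy bound and the concavity of $\ln|\cdot|$ therefore give
\[
I(m;y_k^L)\leq\sum_n\big[h(y_k(n)\mid y_k^{n-1})-h(z_k(n))\big]
\leq\sum_n\E\ln|I+Z(n)|\leq L\ln|I+Z_k|.
\]
By Fano's inequality, $R\leq\ln|I+Z_k|+o(1)$ for $k\in\mathcal I$. All the matrices stay bounded as $L\to\infty$, since $0\preceq bZ_k\preceq U_k\preceq X_k$. A convergent subsequence yields (\ref{eq:multi}).

\section{Proof of Theorem \ref{th:form}}\label{ap:form}

The feasible set of (P2) is compact. Its optimal value is positive, since a strictly feasible point can be mixed with a small multiple of $(S,U,Z)=(I,HH^H,HH^H)$. By Slater's condition \cite{Boyd}, optimal dual variables exist, and every optimal triple maximizes
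\[
\mathcal L=\ln|I+Z|-\tr(AS)-\lambda_1\tr(U)
\]
over $S\succeq0$ and $(X,U,Z)\in\mathcal K$, where $X=HSH^H$. Taking $U=Z=0$ shows that $A\succeq0$.

First, we reduce this maximization to scalar problems. On the range of $H$, the function
\[
y\mapsto\min\{x^HAx:Hx=y\}
\]
is a positive semi-definite quadratic form, given by a Schur complement. Write its matrix as $C=\sum_{i=1}^rc_i\tilde u_i\tilde u_i^H$, for any orthonormal eigenbasis of that range. Then $H^HCH\preceq A$. The matrices $X,U,Z$ are supported on the range of $H$, and we write $X_{ii},U_{ii},Z_{ii}$ for their diagonal entries in this basis. Hadamard's inequality gives
\begin{equation}\label{eq:had}
\mathcal L\leq\sum_i\big[\ln(1+Z_{ii})-c_iX_{ii}-\lambda_1U_{ii}\big].
\end{equation}
Each triple $(X_{ii},U_{ii},Z_{ii})$ satisfies the scalar version of (\ref{eq:cone}). If $Z_{ii}>0$, then $t=U_{ii}/X_{ii}\in(0,1]$, and Lemma \ref{lem:cone}(ii) gives $X_{ii}\geq(a+b/t)Z_{ii}$. In all cases, therefore,
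\begin{equation}\label{eq:price}
c_iX_{ii}+\lambda_1U_{ii}\geq\pi_iZ_{ii},\qquad\pi_i=\inf_{0<t\leq1}(a+b/t)(c_i+\lambda_1t).
\end{equation}
Choose $g_i$ with $Hg_i=\tilde u_i$ and $g_i^HAg_i=c_i$. Taking $S=\sum_iX_{ii}g_ig_i^H$ with diagonal $U$ and $Z$ gives equality in (\ref{eq:had}) for arbitrary scalar triples. Hence
\[
\max\mathcal L=\sum_i\sup_{\tau\geq0}\,[\ln(1+\tau)-\pi_i\tau].
\]
This maximum is finite, so every $\pi_i$ is positive. At an optimal triple, (\ref{eq:had}) and (\ref{eq:price}) hold with equality, and $Z_{ii}=\tau_i:=(1/\pi_i-1)^+$.

Second, we show that every $c_i$ is positive. All $\pi_j$ are at least $b\lambda_1$, and some $\pi_j$ is below one because $Z\neq0$. Thus $b\lambda_1<1$. If $c_i=0$, then $\pi_i=b\lambda_1\in(0,1)$, and so $Z_{ii}>0$. Since $a\lambda_1>0$, the infimum in (\ref{eq:price}) is not attained, which contradicts equality there.

It follows that $\ker A\subseteq\ker H$. With $\tilde H=H(A^\dagger)^{1/2}$, we then have $H=\tilde HA^{1/2}$ and $C=(\tilde H\tilde H^H)^\dagger$. We may thus use the singular vectors in the theorem, with $c_i=1/\tilde h_i$. The function minimized in (\ref{eq:price}) is $ac_i+b\lambda_1+a\lambda_1t+bc_i/t$. It is strictly convex, and its minimizer is the $t_i$ of (\ref{eq:form}). Equality in (\ref{eq:price}) now gives
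\[
X_{ii}=(a+b/t_i)\tau_i=\tilde h_i\tilde p_i,\qquad U_{ii}=t_iX_{ii}.
\]

Third, we determine the off-diagonal entries. Equality in Hadamard's inequality makes $Z$ diagonal. The quadratic form of the block matrix in (\ref{eq:cone}) vanishes at $(\sqrt a\,t_i\tilde u_i,\sqrt b\,\tilde u_i)$. As the matrix is positive semi-definite, this vector lies in its kernel. The two block rows give
\[
X\tilde u_i=(a+b/t_i)\tau_i\tilde u_i,\qquad U\tilde u_i=(at_i+b)\tau_i\tilde u_i.
\]
So $X$ and $U$ are diagonal as well.

Finally, put $\tilde S=A^{1/2}SA^{1/2}$. The equality $\tr(AS)=\tr(CX)$ reads $\tr(\tilde S)=\sum_i\tilde v_i^H\tilde S\tilde v_i$. Hence $\tilde S$ is supported on the span of the $\tilde v_i$, and $\tilde H\tilde S\tilde H^H=X$ gives (\ref{eq:S}). The splitter $T^*$ reproduces $U$ and $Z$, and the rate is $\sum_i\ln(1+\tau_i)$, as stated. Any optimal $T$ satisfies $X^{1/2}TX^{1/2}=U$ by Lemma \ref{lem:cone}(i), which fixes its compression to the range of $X$.

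\section{Proof of Corollary \ref{co:gap}}\label{ap:gap}

Take $(S,U,Z)$ from Theorem \ref{th:multi}, and let $X=HSH^H$. Since $\Phi(T)\preceq I$, Lemma \ref{lem:cone}(ii) gives $Z\preceq X$. Hence $R\leq\ln|I+X|$, and $Z$ has rank at most $r$. By concavity, $R\leq r\ln(1+\tr(Z)/r)$. Therefore
\[
\tr(X)\geq Q+\tr(U)\geq Q+b\,\tr(Z)\geq Q+br(e^{R/r}-1),
\]
which proves (i).

For (ii), we have $Z\preceq U\preceq X$. Put $Y=HS^{1/2}$ and $D=Y^\dagger U(Y^\dagger)^H$, so that $0\preceq D\preceq I$. Then $S_1=S^{1/2}DS^{1/2}$ satisfies $S_1\preceq S$ and $HS_1H^H=U$. Thus $R\leq\ln|I+HS_1H^H|$ and
\[
Q\leq\tr(H(S-S_1)H^H)\leq h_1(P-\tr(S_1)).
\]
Conversely, let $v_1$ be a unit eigenvector of $H^HH$ for $h_1$. Given $S_1$ as in (\ref{eq:TS}), the choice $S=S_1+(Q/h_1)v_1v_1^H$ and $U=Z=HS_1H^H$ satisfies Theorem \ref{th:multi}.

\section{Proof of Theorem \ref{th:uni}}\label{ap:uni}

Put $\tilde x(n)=A(T(n))^{1/2}x(n)$. The channel becomes $y_k(n)=F_k(T(n))\tilde x(n)+z_k(n)$. If a code has transmit power $P'$ and harvested powers $Q_k'$, then
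\begin{equation}\label{eq:cost}
\frac1L\sum_n\E\|\tilde x(n)\|^2=\mu P'-\sum_k\lambda_kQ_k'.
\end{equation}
Write $\Psi=\max_T\psi(T)$.

\emph{Achievability in (i).} Fix static splitters and a DPC scheme of total covariance $S$. Its rates are achieved by codes whose average covariance is at most $S$ \cite{WSS}. We can make the covariance exactly $S$ by subtracting the mean of the code and adding a deterministic sequence, both of which the decoders can undo. The harvested powers are then $\tr((I-T_k)H_kSH_k^H)$.

Let $\mathcal D$ be the closed convex hull of the resulting vectors of rates, harvested powers and transmit power, where the first two may be decreased and the last increased. Its nonnegative points are achievable by time-sharing. A point outside $\mathcal D$ is strictly separated from it by a functional $\sum_kw_kR_k+\sum_k\lambda_kQ_k-\mu P$ with nonnegative coefficients.

This functional is bounded above on $\mathcal D$, and the schemes with $T=0$ then force $A\succeq0$. A small increase of $\mu$ preserves strict separation and makes $A\succ0$. By Fact \ref{fa:bc} and (\ref{eq:cost}), the supremum of the functional on $\mathcal D$ is at least $\Psi$. Hence the point violates (\ref{eq:uni}).

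\emph{Converse in (i).} Regard the $L$ symbols as one use of a BC with block-diagonal channel matrices, whose blocks are $F_k(T(n))$. Let $p=\sum_n\E\|\tilde x(n)\|^2$. The messages $m_k$ are independent, so the rates $I(m_k;y_k^L)$ are achievable on this BC with power $p$, by using an independent random outer code for each $m_k$.

By Fact \ref{fa:bc}, their weighted sum is at most $f_w$ for this BC, evaluated at some $B_k$ of total trace at most $p$. Fischer's inequality bounds each determinant by the product of the determinants of its diagonal blocks. Applying (\ref{eq:psi}) to each block gives
\[
\sum_kw_kI(m_k;y_k^L)\leq\sum_n\psi(T(n))+p\leq L\Psi+p.
\]
Fano's inequality and (\ref{eq:cost}) yield (\ref{eq:uni}).

\emph{Proof of (ii).} We use Sato's cooperative bound with correlated noise \cite{Sato,VJG,VT}, choosing the correlation anew at every symbol. Let $\mathcal I=\{k:w_k=1\}$. We may set $T_k(n)=0$ for $k\notin\mathcal I$, since this does not reduce $Q_k$ or affect another receiver.

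For fixed $T$, take a maximizer in (\ref{eq:psi}), and put
\[
D=\sum_{k\in\mathcal I}F_k^HB_kF_k,\qquad J(T)=(I+D)^{-1}.
\]
The matrix $D$ is unique by the strict concavity of $\ln|\cdot|$. Since the maximizers are uniformly bounded, $J(T)$ is continuous in $T$. For $k\in\mathcal I$, the optimality conditions are
\[
F_kJF_k^H\preceq I,\qquad\tr(B_kF_kJF_k^H)=\tr(B_k).
\]
Summing the equalities gives $\sum_k\tr(B_k)=\tr(DJ)=\tr(I-J)$, and so $\psi(T)=-\ln|J|-M+\tr(J)$. The inequality $\ln|Y|\leq\tr(Y)-M$, applied to $Y=J+\tilde S$, now shows that
\begin{equation}\label{eq:sato}
\ln|I+J^{-1}\tilde S|\leq\psi(T)+\tr(\tilde S)\qquad\mbox{for all }\tilde S\succeq0.
\end{equation}

Generate the outputs recursively as follows. At time $n$, the past outputs determine $T(n)$, and hence $J$ and the $F_k$. Set
\[
v(n)=\tilde x(n)+\tilde z(n),\qquad y_k(n)=F_kv(n)+z_k'(n)\quad(k\in\mathcal I),
\]
with fresh independent noises $\tilde z(n)\sim\mathcal{CN}(0,J)$ and $z_k'(n)\sim\mathcal{CN}(0,I-F_kJF_k^H)$. Given the messages and the whole past, $y_k(n)$ has the distribution specified by (\ref{eq:model}). Each receiver adapts only to its own outputs, so the joint law of the messages and $y_k^L$ is unchanged for each $k$. The individual error probabilities and harvested powers are therefore unchanged.

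Let $m$ collect all messages, let $\mathcal F_n$ collect all $v$'s and $y$'s up to time $n$, and put $\tilde S(n)=\E[\tilde x(n)\tilde x(n)^H\mid\mathcal F_{n-1}]$. Given $v(n)$ and $\mathcal F_{n-1}$, the outputs at time $n$ are independent of $m$. By the maximum-entropy bound and (\ref{eq:sato}),
\[
I(m;\mathcal F_L)=\sum_nI(m;v(n)\mid\mathcal F_{n-1})
\leq\sum_n\E\ln|I+J(T(n))^{-1}\tilde S(n)|\leq L\Psi+\sum_n\E\|\tilde x(n)\|^2.
\]
The messages of $\mathcal I$ can be decoded from $\mathcal F_L$, so Fano's inequality and (\ref{eq:cost}) give (\ref{eq:uni}).

Finally, the scheduled tuples $(\sum_{k\in\mathcal I}R_k,Q_1,\ldots,Q_K,P)$ form a closed convex set. The separation argument above describes this set by the inequalities (\ref{eq:uni}) in which $w$ is a nonnegative multiple of the indicator of $\mathcal I$. After scaling, these have $w\in\{0,1\}^K$. This proves the last assertion.

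\section{Proof of Proposition \ref{pr:hard}}\label{ap:hard}

We reduce from three-dimensional matching, which is NP-complete \cite{Karp}. A related encoding of exact covers by orthogonal vectors appears in \cite{CM}. An instance consists of three disjoint sets of size $s$ and a family of distinct triples, each with one element from every set. The question is whether $s$ of the triples are pairwise disjoint.

Assign one transmit antenna to each element, so that $M=3s$. Consider the orthogonal matrix
\[
O=\frac13\begin{bmatrix}1&2&2\\2&1&-2\\2&-2&1\end{bmatrix}.
\]
For each triple, create three receivers whose channels $g_k^H$ are the rows of $O$, with column $j$ placed at the element from the $j$th set. These receivers form $\mathcal I$. Let $d$ be the largest number of triples containing one element. Add harvest-only receivers with coordinate vectors as channels until $\sum_kg_kg_k^H=dI$. Set $P=M$, and require $\sum_kQ_k\geq(d-1)M$.

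If two distinct triples meet, an inner product between their channels has the form $O_{ij}O_{i'j}$ or $(OO^H)_{ii'}-O_{ij}O_{i'j}$. Each of these has absolute value at least $1/9$.

If a matching exists, its $M$ channels are orthonormal. Send a unit-power stream along each of them. Set $T_k=1$ at these receivers and $T_k=0$ at all others. The sum-rate is $M\ln2$, and the total harvested power is $(d-1)M$.

Suppose now that no matching exists. Apply Theorem \ref{th:uni}(ii) with $\lambda_k=1/4$ and $\mu=(d+1)/4$. Then $A(T)=(I+\sum_lT_lg_lg_l^H)/4$, and
\begin{equation}\label{eq:hard}
\sum_{k\in\mathcal I}R_k\leq M/2+\max_T\psi(T).
\end{equation}
Fix $T$, and put $\gamma_k=\|F_k\|^2$. For $l\neq k$, keep only the terms $k$ and $l$ in the sum defining $A(T)$. The matrix inversion lemma gives
\[
\gamma_k\leq\frac{4\xi}{1+\xi}\leq1+\xi,\qquad\xi=T_k\left(1-\frac{T_l}{1+T_l}|g_k^Hg_l|^2\right).
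\]
In particular, $\gamma_k\leq1+T_k\leq2$.

Let $\eta=1/243$, and call $k\in\mathcal I$ \emph{strong} if $\gamma_k>2-\eta$. A strong receiver has $T_k>1/2$. If two strong receivers came from distinct intersecting triples, the last display would give $\gamma_k\leq2-\frac13\cdot\frac1{81}=2-\eta$, a contradiction. The strong receivers therefore come from pairwise disjoint triples, and there are fewer than $M$ of them. Choose a unit vector $v$ with $F_kv=0$ for every strong $k$.

Given scalars $B_k\geq0$, let $D=\sum_{k\in\mathcal I}B_kF_k^HF_k$. We have $1\geq\gamma_k/2$ for strong $k$, and $1\geq(1/2+\eta/4)\gamma_k$ for the other $k\in\mathcal I$. Hence
\[
\sum_kB_k\geq\tfrac12\tr(D)+\tfrac\eta4v^HDv.
\]
For $0<c<1$, put $\omega(c)=\max_{\tau\geq0}[\ln(1+\tau)-c\tau]=c-1-\ln c$, which is strictly decreasing. Hadamard's inequality in an orthonormal basis containing $v$ gives
\[
\psi(T)\leq(M-1)\,\omega(1/2)+\omega(1/2+\eta/4)=M(\ln2-1/2)-\delta,
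\]
where $\delta=\omega(1/2)-\omega(1/2+\eta/4)>0$. By (\ref{eq:hard}), the sum-rate is at most $M\ln2-\delta$. An estimate with error less than $\delta/2$ thus decides whether a matching exists.

\section{Proof of Proposition \ref{pr:adapt}}\label{ap:adapt}

Take $w=(1,2)$, $\lambda=(1/200,0)$ and $\mu=1+4\lambda_1$, so that $A=1$. Consider
\[
\Theta=R_1+2R_2+\lambda_1Q_1-\mu P.
\]
By Theorem \ref{th:uni}(i), the supremum of $\Theta$ over scheduled schemes and all $P$ equals its supremum over static schemes. Since $\lambda_2=0$, we may take $T_2=1$. With $g=4T_1$, a static scheme of power $P$ has $\Theta=R_1+2R_2-(1+\lambda_1g)P$.

We use the capacity region of the scalar Gaussian BC \cite[Chapter 5]{EK}. If $g\leq1$, then $R_1+R_2\leq\ln(1+P)$, and so $\Theta\leq2\ln2-1<0.39$. If $g\geq1$, superposition coding with $P=p_1+p_2$ is optimal, and
\[
\Theta=\ln(1+gp_1)+2\ln\Big(1+\frac{p_2}{1+p_1}\Big)-(1+\lambda_1g)(p_1+p_2).
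\]
If $p_2=0$, this is at most $\ln4-3/4<0.64$. At $g=4$ and $p_1=p_2=1/2$, it equals $\ln(16/3)-1.02>0.65$. The supremum is attained, since $\Theta\to-\infty$ as $P\to\infty$. It is therefore attained at some $(g,p_1,p_2)$ with $g>1$ and $p_2>0$, which we now fix.

Send $x=x_1+x_2$, using independent Gaussian codebooks of powers $p_1$ and $p_2$. Let $R_2$ be any rate below $\ln(1+p_2/(1+p_1))$, so that receiver 2 decodes reliably. Since $g>1$,
\[
\theta=\frac{\ln(1+p_2/(1+p_1))}{\ln(1+gp_2/(1+gp_1))}<1.
\]
Receiver 1 uses $T_1=g/4$ for the first $\lceil\theta L\rceil$ symbols and decodes message 2 from them. Afterwards, it sets $T_1(n)=0$ when its reconstruction of $x_2(n)$ has power above a threshold $\beta$, and keeps $T_1(n)=g/4$ otherwise. This rule is adaptive in the sense of Section II.

When message 2 is decoded correctly, the discarded symbols are those selected by the true codeword $x_2$. Their fraction tends to $\epsilon=(1-\theta)e^{-\beta/p_2}$, and their positions are independent of the first codebook and the noise. After subtracting $x_2$, receiver 1 therefore decodes any rate below $(1-\epsilon)\ln(1+gp_1)$.

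The mean of $|x(n)|^2$ at a discarded position is $P+\beta$. By the law of large numbers, the transmit power tends to $P$, and the harvested power tends to
\[
(4-g)P+\epsilon g(P+\beta).
\]
Both limits hold in $L^1$ over the random codebooks, messages and noise. Decoding errors do not change them, since their probability vanishes and the empirical power is uniformly integrable. Hence some deterministic codebooks have the same limits and vanishing error probability.

Compared with the scheduled optimum, $\Theta$ has changed by
\[
\epsilon\big[\lambda_1g(P+\beta)-\ln(1+gp_1)\big].
\]
This is positive for large $\beta$, which completes the proof.

\end{document}
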